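\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\let\eps=\varepsilon

\title{Degree conditions for embedding trees\\ of linear maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besomi, Pavez-Sign\'e and Stein proved that, for large $k$, minimum degree $(1+\delta)\frac k2$ and maximum degree $2(1+\delta)k$ force every $k$-edge tree of maximum degree at most $k^{1/67}$, provided the host graph has $O(k)$ vertices. We show that the same conditions force every $k$-edge tree of maximum degree at most $\gamma k$, where $\gamma=\gamma(\delta)>0$, in host graphs of any order. The constants $\frac12$ and $2$ are best possible.

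The proof rests on a fractional packing lemma for second neighbourhoods, and on a reduction from sparse to dense host graphs that works for trees of linear maximum degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Which degree conditions force a graph to contain every tree with $k$ edges? Minimum degree $k$ suffices, since the tree can then be embedded greedily. So does average degree greater than $k-1$. This is the Erd\H os--S\'os conjecture, which was proved in 2026; see~\cite{RS,Wood} for accounts of the proof, which was found by GPT-6 Astra.

A graph of this average degree has a subgraph of minimum degree at least $\frac k2$. Disjoint cliques show that such a minimum degree is not enough by itself, and one may ask what has to be added. For dense host graphs, a positive proportion of vertices of degree $k$ is asymptotically sufficient. Rozho\v n~\cite{Roz} proved this for trees of sublinear maximum degree, and Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{DPRS} for all trees. Havet, Reed, Stein and Wood~\cite{HRSW} conjectured that a single vertex of degree $k$ suffices once the minimum degree is raised to $\lfloor\frac{2k}3\rfloor$. Besomi, Pavez-Sign\'e and Stein proposed to keep the minimum degree at $\frac k2$ and to ask more of the single vertex.

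\begin{conjecture}[Besomi, Pavez-Sign\'e and Stein~\cite{BPS}]\label{conj:BPS}
If $\delta(G)\ge\frac k2$ and $\Delta(G)\ge 2k$, then $G$ contains every tree with $k$ edges.
\end{conjecture}

Their main theorem is an approximate version, with restrictions on both the host graph and the tree.

\begin{theorem}[Besomi, Pavez-Sign\'e and Stein~\cite{BPS}]\label{thm:BPS}
Let $\delta>0$, let $n$ be sufficiently large, and let $\delta n\le k\le n$. Every $n$-vertex graph $G$ with $\delta(G)\ge(1+\delta)\frac k2$ and $\Delta(G)\ge2(1+\delta)k$ contains every $k$-edge tree $T$ with $\Delta(T)\le k^{1/67}$.
\end{theorem}

Hyde and Reed~\cite{HR} later showed that the exact statement of Conjecture~\ref{conj:BPS} fails for a tree of maximum degree about $\frac k2$, and that it becomes true if $2k$ is replaced by a sufficiently large function of $k$. Their counterexample does not affect the approximate statement. Pokrovskiy, Versteegen and Williams removed the density assumption from Theorem~\ref{thm:BPS} for trees of constant maximum degree, where a slightly smaller bound on $\Delta(G)$ suffices.

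\begin{theorem}[Pokrovskiy, Versteegen and Williams~\cite{PVW}]\label{thm:PVW}
Let $\delta>0$ and $\Delta\in\mathbb N$, and let $k$ be sufficiently large. Every graph $G$ with $\delta(G)\ge(1+\delta)\frac k2$ and $\Delta(G)\ge2(1-\frac1\Delta+\delta)k$ contains every $k$-edge tree $T$ with $\Delta(T)\le\Delta$.
\end{theorem}

Our main result removes the density assumption from Theorem~\ref{thm:BPS} and, at the same time, raises $k^{1/67}$ to a linear bound.

\begin{theorem}\label{main}
For every $\delta>0$ there is $\gamma>0$ such that the following holds for all $k\in\mathbb N$. Every graph $G$ with $\delta(G)\ge(1+\delta)\frac k2$ and $\Delta(G)\ge2(1+\delta)k$ contains every $k$-edge tree $T$ with $\Delta(T)\le\gamma k$.
\end{theorem}

The constant $\frac12$ cannot be lowered, because a complete bipartite graph with a side of size less than $\frac k2$ has no $k$-edge path. Nor can the constant $2$, by the following variant of the examples in~\cite{BPS,BPS2}.

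\begin{example}
Fix an odd $\ell\ge5$ and let $k$ be large. Take two disjoint complete bipartite graphs $(A_i,B_i)$ with $|A_i|=(1-\frac2\ell)k$ and $|B_i|=(1+\frac1{2\ell})\frac k2$, and obtain $G$ by joining a new vertex $x$ to $A_1\cup A_2$. Let $T$ be a $k$-edge tree of maximum degree $O(k^{1/3})$ with a vertex $z$ such that $T-z$ has $\ell$ components of nearly equal order, and all but $o(k)$ vertices are at distance $4$ from $z$.

If $z$ is mapped to $x$, then some $B_i$ receives at least $(1+\frac1\ell-o(1))\frac k2$ vertices. Otherwise, one side of a component of $G-x$ receives at least $(1-\frac1\ell-o(1))k$ vertices. Hence $T\not\subseteq G$.
\end{example}

The proof of Theorem~\ref{thm:BPS} uses that $T$ fits into any large component of the reduced graph. This is false once $\Delta(T)$ reaches $\sqrt k$. For small $\delta$, the blow-up of a long cycle with parts of size $(1+\delta)\frac k4$ does not contain the tree of depth two whose inner degrees are about $\sqrt k$. We therefore work with second neighbourhoods in place of components. Likewise, Theorem~\ref{thm:PVW} depends on Pokrovskiy's hyperstability theorem~\cite{Pok} for bounded degree trees, and we replace this by a direct argument.

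We have not been able to drop the bound on $\Delta(T)$ altogether; see Section~\ref{sec:conclusion}.

\section{Outline of the proof}

Suppose first that $G$ has $O(k)$ vertices, and let $x$ be a vertex of maximum degree. We apply the regularity lemma to $G-x$ and cut $T$ into a bounded number of seeds and many small pieces (Sections~\ref{sec:prelim} and~\ref{sec:cut}). As in~\cite{Roz}, the bound on $\Delta(T)$ makes the neighbours of the seeds negligible. So if a seed lies in a cluster $v$, a piece hanging from it can be sent to any edge of the reduced graph that meets the second neighbourhood of $v$.

This leads to a fractional packing problem, closely related to the skew-matchings of~\cite{DPRS}. In Section~\ref{sec:packing} we use duality to turn it into a problem about linear orders of the clusters. In Section~\ref{sec:key} we solve it. If some cluster near $x$ has a second neighbourhood covering about $k$ vertices or more, then all seeds go to one edge, and $x$ is not needed. Otherwise, two second neighbourhoods cannot cover $N(x)$. We then map a central vertex of $T$ to $x$, and distribute the other seeds over at most three edges. Section~\ref{sec:embed} converts packings into embeddings.

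Section~\ref{sec:sparse} deals with sparse graphs. We show that if $T\not\subseteq G$, then most edges leaving a set of $O(k)$ vertices with a common neighbour end, apart from those at a few exceptional vertices, in another set of $O(k)$ vertices. Repeating this five times from $N(x)$ gives a dense subgraph that keeps the minimum degree near $x$. This is enough, as our packings are local. The proof is completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and we omit floors and ceilings where they make no difference. For a set $U$ of vertices, $N(U)$ is the union of their neighbourhoods. The \emph{depth} of a vertex in a rooted tree is its distance from the root.

\subsection{The regularity lemma}
A pair $(V,V')$ of disjoint vertex sets is \emph{$\eps$-regular} if, for all $U\subseteq V$ and $U'\subseteq V'$ with $|U|>\eps|V|$ and $|U'|>\eps|V'|$, the densities of $(U,U')$ and $(V,V')$ differ by less than $\eps$. Suppose such a pair has density greater than $\eta$, and let $F\subseteq V'$ with $|F|>\eps|V'|$. Then all but at most $\eps|V|$ vertices of $V$ have at least $(\eta-\eps)|F|$ neighbours in $F$. We call these vertices \emph{typical} to $F$.

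We use the degree form of Szemer\'edi's regularity lemma, with a prescribed initial partition (see~\cite{KS}).

\begin{lemma}\label{lem:reg}
For every $\eps>0$ there is $M$ such that the following holds for all $\eta\in[0,1]$. Let $H$ be a graph on $n\ge M$ vertices, partitioned into at most six parts. Then there are at most $M$ disjoint sets of equal size, called \emph{clusters}, and a subgraph $H'$ of $H$ on their union, such that
\begin{enumerate}[(i)]
\item each cluster lies in one part, and $|H'|\ge(1-\eps)n$;
\item $\deg_{H'}(v)\ge\deg_H(v)-(\eta+2\eps)n$ for all $v\in V(H')$;
\item in $H'$, each cluster is independent, and each pair of clusters is $\eps$-regular with density $0$ or greater than $\eta$.
\end{enumerate}
\end{lemma}

The \emph{$(\eps,\eta)$-reduced graph} has the clusters as vertices and the pairs of positive density as edges.

\subsection{A triangle lemma}
The following observation is due to Graver (see~\cite{BES}).

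\begin{lemma}\label{lem:triangle}
A tripartite graph with parts of size $n\ge1$ and minimum degree at least $n+1$ contains a triangle.
\end{lemma}

\begin{proof}
Choose a vertex $v$ and a part $V_2$ maximising $m=|N(v)\cap V_2|$, and let $v\in V_1$. Then $v$ has a neighbour $w$ in the third part. As $w$ has at most $m$ neighbours in $V_1$, it has more than $n-m$ in $V_2$. One of them is adjacent to $v$.
\end{proof}

\section{Cutting trees}\label{sec:cut}

Let $S$ be a set of vertices of a rooted tree $T$ that contains the root. We call its elements \emph{seeds}, and the components of $T-S$ \emph{pieces}. Each piece \emph{hangs} from a seed, namely the parent of its top vertex. The first lemma is standard; compare~\cite[Proposition~4.1]{BPS}.

\begin{lemma}\label{lem:cut}
Let $0<\beta<1$. Every rooted tree on at most $k+1$ vertices has a set of at most $3/\beta$ seeds such that each piece has at most $\beta k$ vertices.
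\end{lemma}

\begin{proof}
While possible, take a deepest vertex with more than $\beta k$ descendants, itself included. Make it a seed and delete these descendants. This happens at most $2/\beta$ times. Finally, make the root a seed.
\end{proof}

\begin{lemma}[{\cite[Lemmas~4.2 and~4.4]{BPS}}]\label{lem:centre}
Every tree $T$ with $k\ge2$ edges has a vertex $z$ such that the components of $T-z$ can be grouped into three, possibly empty, forests $F_1,F_2,F_3$ with at most $\lceil\frac k2\rceil$ vertices each.
\end{lemma}

\begin{lemma}\label{lem:seeds}
Let $0<\beta<1$. Every $k$-edge tree $T$ with root $z$ has a set of at most $12/\beta$ seeds such that
\begin{enumerate}[(i)]
\item each piece has at most $\beta k$ vertices;
\item a piece hanging from $z$ is adjacent to no other seed;
\item the seeds adjacent to any one piece lie in the same colour class of $T$.
\end{enumerate}
\end{lemma}

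\begin{proof}
Start with the seeds from Lemma~\ref{lem:cut}. Add the top vertex of each component of $T-z$ that contains a seed. This gives (ii). Then, for each piece $P$, hanging from $s$ say, add every vertex of $P$ that is the parent of a seed and has the colour of $s$. This gives (iii) and preserves (i) and (ii). Each of the two steps at most doubles the number of seeds.
\end{proof}

\section{Packing demands}\label{sec:packing}

In this section and the next, $R$ is a finite graph whose vertices all have the same positive weight, and $\mu(Y)$ is the weight of $Y\subseteq V(R)$. In the application, weight $1$ corresponds to slightly more than $\frac k2$ vertices of $G$. We put
\[
Q(v):=N(N(v)).
\]
Thus $u\in Q(v)$ if and only if $u$ and $v$ have a common neighbour.

\subsection{Demands and bundles}

\begin{definition}
A \emph{demand} is a triple $(v;e,o)$ with $v\in V(R)$ and real $e,o\ge0$. Its \emph{size} is $e+o$. If $u\in Q(v)$ and $uw\in E(R)$, then \emph{placing it on $(u,w)$} puts load $e$ on $u$ and load $o$ on $w$. A \emph{placement} of the demand is a convex combination of these. A family of demands can be \emph{packed} if its members have placements under which the total load on each vertex is at most its weight.
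\end{definition}

The numbers $e$ and $o$ will measure the vertices at even and odd distance from a seed, in the pieces hanging from it.

A \emph{bundle} on an edge $v\bar v$ is a pair of demands $(v;e,o)$ and $(\bar v;\bar e,\bar o)$. Its \emph{$v$-class} is $e+\bar o$ and its \emph{$\bar v$-class} is $\bar e+o$. If $u\in N(v)$ and $w\in N(u)$, then $u\in Q(\bar v)$ and $w\in Q(v)$. Hence
\begin{equation}\label{eq:bundle}
\text{we may put the $\bar v$-class on $u$ and the $v$-class on $w$.}
\end{equation}
We call $v$ the \emph{main end} if the $\bar v$-class is the larger one, breaking ties arbitrarily. So if $v$ is the main end, then~\eqref{eq:bundle} puts the larger class into $N(v)$.

\subsection{Linear orders}

Given a linear order of $V(R)$, a \emph{segment} is a set consisting of the last $j$ vertices, for some $j\ge0$. Placements \emph{fit} the order if each segment $Y$ receives total load at most $\mu(Y)$.

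\begin{lemma}\label{lem:order}
If a family of demands has fitting placements for every linear order of $V(R)$, then it can be packed.
\end{lemma}

\begin{proof}
The load vectors of the family form a compact convex set. If none of them is at most $\mu$ in every coordinate, then by separation there is $\pi\colon V(R)\to[0,\infty)$ with $\langle\pi,\ell\rangle>\langle\pi,\mu\rangle$ for every load vector $\ell$. Order the vertices so that $\pi$ is non-decreasing. Then $\pi$ is a non-negative combination of indicator functions of segments, so no placements fit this order.
\end{proof}

Until Section~\ref{sec:local} we assume that \emph{$\mu(N(v))\ge1$ for all $v\in V(R)$, and that our demands have total size at most $2$.}

A set $Y$ \emph{encloses} $v$ if $N(v)\subseteq Y$, and $X(Y)$ is the set of vertices enclosed by $Y$. Clearly,
\begin{equation}\label{eq:overlap}
\mu(N(u)\cap N(v))\ge2-\mu(Y)\quad\text{for all $u,v\in X(Y)$.}
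\end{equation}
In particular,
\begin{equation}\label{eq:clique}
\text{if $\mu(Y)<2$ and $v\in X(Y)$, then $X(Y)\subseteq Q(v)$.}
\end{equation}

Now fix an order. For $\lambda\ge1$, let $Y_\lambda$ be the largest segment of weight less than $\lambda$. Let $f(v)$ be the first neighbour of $v$. A segment contains $f(v)$ exactly when it encloses $v$, and so $f(v)\notin Y_1$.

All our placements will put their load on first neighbours or outside some $Y_\lambda$, except for at most one portion. That portion is spread evenly over a set whose weight is at least the portion's load. Segments of weight less than $1$ are therefore never overloaded, and neither are segments of weight at least $2$. So \emph{only segments of weight in $[1,2)$ need to be checked}. In particular, such placements fit if, for some $\lambda\in[1,2]$,
\begin{equation}\label{eq:crit}
\text{the load on $Y_\lambda$ is at most $1$, and the load on $Y_2$ is at most $\lambda$.}
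\end{equation}
We use three basic placements.
\begin{enumerate}[(P1)]
\item If $u\in Q(v)\setminus Y_\lambda$, place $(v;e,o)$ on $(u,f(u))$. The load on $Y_\lambda$ is at most $o$, and it is $0$ if $Y_\lambda$ does not enclose $u$.
\item Place $(v;e,o)$ on $(f(f(v)),f(v))$. If $Y_\lambda$ does not enclose $v$, the load on $Y_\lambda$ is at most $e$.
\item Place a bundle on $v\bar v$ \emph{from $v$}, by putting its $\bar v$-class on $f(v)$ and its $v$-class on $f(f(v))$.
\end{enumerate}

The next lemma allows one bundle to have enclosed ends.

\begin{lemma}\label{lem:last}
Fix an order. Suppose a family of demands includes a bundle on $v\bar v$, with main end $v$ and classes $p\ge q$, where $p+q\le1$. Suppose the other demands have been placed so that their load on $Y_2$ is at most $r$, and lies on vertices $f(u)$ with $u\notin Y_2$. Then the bundle can be placed so that the placements fit, provided that
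\begin{enumerate}[(i)]
\item $p+r\le1$; or
\item $q+r\le1$ and $\mu(N(v)\cap N(\bar v))\ge p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the other demands put no load on $Y_2$, use (P3). Otherwise, among the vertices $u$ in the statement, choose one for which $f(u)$ comes last. In case (ii) let $v'=v$. In case (i) let $v'$ be an end whose first neighbour comes first, so that a segment enclosing $v'$ encloses both ends.

Place the bundle from $v'$, and consider a segment $Y\subseteq Y_2$. If $Y$ does not enclose $u$, its load is at most $p+q\le1$. If $Y$ does not enclose $v'$, its load is at most $p+r\le1$ in case (i), and at most $q+r\le1$ in case (ii). Let $Y^*$ be the smallest segment enclosing both $u$ and $v'$, and let $\mu(Y^*)=1+g$. We are done unless
\[
g<p+q+r-1 .
\]

Put $C=N(\bar v)\cap N(u)$. In case (i) we have $g<q\le\frac12$, so $\mu(C)\ge1-g>q$ by~\eqref{eq:overlap}. In case (ii) we have $N(v)\cap N(\bar v)\subseteq Y^*$ and $\mu(Y^*\setminus N(u))\le g$, so $\mu(C)\ge p-g>0$. Let $t\le1$ be maximal with $tq\le\mu(C)$. We move a fraction $t$ of the bundle: its smaller class is spread over $C$, and its larger class goes to $u$. This is allowed by~\eqref{eq:bundle} with the ends exchanged.

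The moved part puts load at most $tq$ on $Y_2$, so the bounds above remain valid. If $t=1$, the load on $Y_2$ is at most $q+r\le1$. Otherwise we are in case (ii) and $tp\ge\mu(C)\ge p-g$. The load on $Y_2$ is then at most $p+q+r-tp\le1+g$, which settles the segments containing $Y^*$.
\end{proof}

\section{The key packing lemma}\label{sec:key}

In the next two proofs we first choose the vertices at which the demands sit. We then fix an arbitrary order and find placements that fit it. This suffices by Lemma~\ref{lem:order}.

\subsection{A large second neighbourhood}

\begin{proposition}\label{prop:large}
Let $\mu(Q(c))\ge2$, and let $e_1,o_1,e_2,o_2\ge0$ have sum at most $2$. Then for some $w\in N(c)$ and some choice of $\{i,j\}=\{1,2\}$, the demands $(c;e_i,o_i)$ and $(w;e_j,o_j)$ can be packed.
\end{proposition}

\begin{proof}
We may assume that the sum is $2$. Let $s_i=e_i+o_i$ and $s=\max\{s_1,s_2\}\ge1$. Call $w\in N(c)$ \emph{cramped} if $\mu(N(w)\cup Q(w))<s$. Whenever an order is fixed, $u_0$ denotes a vertex of $Q(c)\setminus Y_2$. We make two observations about a vertex $w\in N(c)$.
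\begin{enumerate}[(A)]
\item If $N(w)\cup Q(w)\subseteq Y_2$, then a demand placed on $(u_0,f(u_0))$ puts no load on $Y_2$. Indeed, $u_0\notin Q(w)$, so $Y_2$ does not enclose $u_0$, by~\eqref{eq:clique}.
\item Let $e_j,o_j\le1$. If $s_j\le1$ or $w$ is not cramped, then $(w;e_j,o_j)$ on its own has a fitting placement. In the first case use (P2). In the second, $N(w)\cup Q(w)\not\subseteq Y_s$, so (P1) or (P2) gives~\eqref{eq:crit} with $\lambda=s$.
\end{enumerate}

Suppose $w$ is cramped, $s_i=s$ and $o_i+\min\{e_j,o_j\}\le1$. Since $N(c)\subseteq Q(w)$, we have $\mu(N(c)\cap N(w))>2-s=s_j$. Place $(c;e_i,o_i)$ on $(u_0,f(u_0))$, and regard $(w;e_j,o_j)$ and $(c;0,0)$ as a bundle. Then Lemma~\ref{lem:last}(ii) applies with $r=o_i$. So we may assume that
\begin{equation}\label{eq:cramped}
\text{if there is a cramped vertex and $s_i=s$, then $o_i+\min\{e_j,o_j\}>1$.}
\end{equation}

\noindent\textbf{Case 1:} $o_1+o_2\le1$.

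By~\eqref{eq:cramped}, no vertex is cramped. By symmetry we may assume $o_1+e_2\le1$. Put demand~1 at $c$ and demand~2 at any $w\in N(c)$, and fix an order. Place demand~1 on $(u_0,f(u_0))$. If $N(w)\cup Q(w)\subseteq Y_2$, we are done by (A) and (B). Otherwise, place demand~2 by (P1) or (P2), so that the load on $Y_2$ is at most $o_1+\max\{e_2,o_2\}\le1$.

\medskip
\noindent\textbf{Case 2:} $o_1+o_2>1$.

By symmetry we may assume $e_1+o_2\le1$. Writing $e=e_1$ and $o=o_1$, we then have $e<o$ and
\[
e+\max\{e_2,o_2\}\le1\le o+\min\{e_2,o_2\}.
\]
If there is a cramped vertex, then~\eqref{eq:cramped} shows that $s=s_1$, and so $s_2\le1$. In that case put $\rho=\min\{e_2,o_2\}$, and otherwise put $\rho=e_2$. Choose $\varphi,\psi\ge0$ with $\varphi+\psi=1$ and
\begin{equation}\label{eq:phi}
\varphi e+\psi o+\rho=1.
\end{equation}
Then
\begin{equation}\label{eq:psi}
\psi e+\varphi o+o_2=1-e_2+\rho\le1.
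\end{equation}
If there is a cramped vertex, then $\varphi e+\psi o\ge1-\frac{s_2}2=\frac{e+o}2$, and so $\varphi\le\frac12$.

Call a set $Y\subseteq V(R)$ a \emph{trap} if
\[
\mu(Y)<2-\psi e,\qquad \mu(Q(c)\setminus X(Y))\le\varphi e,\qquad Q(c)\cap X(Y)\not\subseteq Y.
\]

\noindent\textbf{Case 2a:} There is no trap.

Put demand~1 at $c$ and demand~2 at $w\in N(c)$, where $w$ is cramped if possible. Fix an order, and let $Y=Y_{2-\psi e}$.

Suppose first that $Y$ does not enclose $u_0$. Place demand~1 on $(u_0,f(u_0))$, and place demand~2 by (B). Segments inside $Y$ carry only load from demand~2. Larger segments inside $Y_2$ have weight at least $2-\psi e$ and load at most $2-e$. So the placements fit.

Suppose next that $Y$ encloses both $u_0$ and $w$. Then $u_0\in Q(w)$, and the set $C=N(u_0)\cap N(w)\subseteq Q(c)$ has weight greater than $\psi e$. Spread a fraction $\psi$ of demand~1 over the pairs $(u,u_0)$ with $u\in C$. Place everything else on $(u_0,f(u_0))$. By~\eqref{eq:psi}, the load on $Y_2$ is at most $1$.

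Finally, suppose $Y$ encloses $u_0$ but not $w$. As $Y$ is not a trap, $C=Q(c)\setminus X(Y)$ has weight greater than $\varphi e$. Spread a fraction $\varphi$ of demand~1 over the pairs $(u,f(u))$ with $u\in C$, and place the rest of it on $(u_0,f(u_0))$. However demand~2 is placed, the load on $Y_2$ is at most $2-\psi e$. So only segments inside $Y$ matter, and demand~1 puts load at most $\varphi e+\psi o=1-\rho$ on $Y$. If $\rho=e_2$, we finish by (P2). If $\rho=o_2$ and $u_0\in Q(w)$, we finish by (P1).

In the remaining case $w$ is cramped and $N(u_0)\cap N(w)=\emptyset$. Place demand~2 by (P2), and let $Y'\subseteq Y$ be a segment. If $Y'$ does not enclose $u_0$, its load is at most $e+e_2\le1$. If it does not enclose $f(w)$, its load is at most $1-\rho$. Suppose it encloses both. The set $N(u_0)\cap N(f(w))$ lies in $Q(w)\setminus N(w)$, which has weight less than $s_1-1=1-s_2$. Hence $\mu(Y')>1+s_2$ by~\eqref{eq:overlap}, while the load on $Y'$ is at most $1+e_2$.

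\medskip
\noindent\textbf{Case 2b:} There is a trap $Z$.

Let $X=Q(c)\cap X(Z)$, so that $\mu(X)\ge2-\varphi e$. Choose $u\in X\setminus Z$. All neighbours of $X$ lie in $Z$, so $N(u)\cap X=\emptyset$. Let $w$ be a common neighbour of $c$ and $u$. This time we put demand~2 at $c$ and demand~1 at $w$.

For each $y\in X$, the set $N(y)\cap N(u)$ lies in $Q(w)$ and has weight greater than $\psi e$, by~\eqref{eq:overlap}. So we can spread a fraction $\psi$ of demand~1 over the pairs $(u',y)$ with $u'\in N(y)\cap N(u)$. We call this \emph{using $y$}. Fix an order, and place demand~2 on $(u_0,f(u_0))$.

If $N(w)\not\subseteq Y_2$, place demand~1 by (P2). The load on $Y_2$ is at most $e+o_2\le1$.

If $Q(w)\not\subseteq Y_2$, use a vertex $y\in X\setminus Y_{2-\varphi e}$, and place the rest of demand~1 by (P1) with respect to $Y_2$. By~\eqref{eq:psi}, condition~\eqref{eq:crit} holds with $\lambda=2-\varphi e$.

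So let $N(w)\cup Q(w)\subseteq Y_2$. By (A), demand~2 puts no load on $Y_2$. Since $N(u)\subseteq Y_2$ and $\mu(X\cup N(u))\ge3-\varphi e\ge2$, we can use a vertex $y\in X\setminus Y_2$. Let $\lambda=\mu(N(w)\cup Q(w))$, and place the rest of demand~1 by (P1) or (P2) with respect to $Y_\lambda$. The load on $Y_\lambda$ is at most $\psi e+\varphi o\le1$, and the load on $Y_2$ is at most $e+\varphi o$.

By~\eqref{eq:crit}, it remains to show that $\lambda\ge e+\varphi o$. If $w$ is not cramped, then $\lambda\ge s\ge e+o$. If $w$ is cramped, then $\varphi\le\frac12$. The set $N(w)\cap N(u)$ lies in $Q(c)\setminus X$, so it has weight at most $\varphi e$. Therefore
\[
\lambda\ge\mu(N(w)\cup N(u))\ge2-\varphi e\ge e+\varphi o,
\]
where we used $e\le1$ and $\varphi(e+o)\le1$.
\end{proof}

\subsection{Small second neighbourhoods}

Given $A\subseteq V(R)$, we allow a demand $(x;e,o)$ at an extra vertex $x\notin V(R)$ with neighbourhood $A$. Its placements are defined as before, with $Q(x):=N(A)$. The vertex $x$ receives no load and belongs to none of the sets $N(v)$ or $Q(v)$.

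\begin{proposition}\label{prop:small}
Let $\mu(A)\ge4$, and suppose $\mu(Q(v))<2$ for all $v\in A\cup N(A)$. Let $e_0,o_0$ and $e_i,o_i,e_i',o_i'$, for $i=1,2,3$, be non-negative numbers with sum at most $2$, such that $s_i:=e_i+o_i+e_i'+o_i'\le1$ for $i=1,2,3$. Then there are edges $a_ib_i$ with $a_i\in A$, not necessarily distinct, such that the demands
\begin{equation}\label{eq:seven}
(x;e_0,o_0),\qquad(a_i;e_i,o_i),\qquad(b_i;e_i',o_i')\qquad(i=1,2,3)
\end{equation}
can be packed.
\end{proposition}

\begin{proof}
For any order, $\mu(A\cap X(Y_2))<2$ by~\eqref{eq:clique}. So there is $a\in A\setminus(Y_2\cup X(Y_2))$, and placing the demand at $x$ on $(f(a),a)$ puts no load on $Y_2$. We always do this, and ignore that demand from now on.

The other demands form three bundles. Let $p_i\ge q_i$ be the classes of bundle $i$, and let $v_i$ be its main end. The given numbers determine whether $v_i$ will be $a_i$ or $b_i$. Put $d_i=p_i-q_i$, and assume that $d_1\ge d_2,d_3$.

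\medskip
\noindent\textbf{Case 1:} $d_1\le d_2+d_3$.

Then $p_i+q_j+q_l\le1+\frac12(d_i-d_j-d_l)\le1$ whenever $\{i,j,l\}=\{1,2,3\}$. We choose the edges so that $v_1,v_2,v_3$ have pairwise disjoint neighbourhoods.

Since $\mu(A)\ge4$, we can greedily find $a^1,a^2,a^3\in A$ with pairwise disjoint neighbourhoods. Let $n$ be the least number of vertices of total weight at least $1$, and choose $N_i\subseteq N(a^i)$ of size $n$. For $b\in N_i$, the set $Q(b)$ contains $N_i$ and has fewer than $2n$ vertices. So it misses at least $n+1$ vertices of the other two sets. Lemma~\ref{lem:triangle} now gives vertices $b^i\in N_i$ with pairwise disjoint neighbourhoods. If $v_i$ is to be $b_i$, take $a_ib_i=a^ib^i$. For each remaining $i$ in turn, choose $a_i\in A$ outside the at most two sets $Q(v_j)$ defined so far, and choose any $b_i\in N(a_i)$.

Fix an order. By~\eqref{eq:clique}, at least two of the main ends are not enclosed by $Y_2$. Place these two bundles from their main ends, and apply Lemma~\ref{lem:last}(i) to the third.

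\medskip
From now on $d_1>d_2+d_3$, and therefore
\begin{equation}\label{eq:unbalanced}
q_1+p_2+p_3\le1.
\end{equation}

\noindent\textbf{Case 2:} Some edge $a_1b_1$ with $a_1\in A$ has $\mu(N(a_1)\cap N(b_1))\ge p_1$.

Use this edge for bundle~1. Choose $a_2\in A\setminus Q(v_1)$ and $a_3\in A\setminus(Q(v_1)\cup Q(a_2))$, with arbitrary neighbours $b_2$ and $b_3$. Fix an order. Then $Y_2$ encloses at most one of $v_1,a_2,a_3$. If it encloses neither $a_2$ nor $a_3$, place bundles 2 and 3 from these vertices, and apply Lemma~\ref{lem:last}(ii) to bundle~1 with $r=p_2+p_3$. If it encloses $a_2$, say, place bundles 1 and 3 from $v_1$ and $a_3$, and apply Lemma~\ref{lem:last}(i) to bundle~2 with $r=q_1+p_3$. Both applications are justified by~\eqref{eq:unbalanced}.

\medskip
\noindent\textbf{Case 3:} Every edge $ab$ with $a\in A$ has $\mu(N(a)\cap N(b))<p_1$.

Choose the edge $a_1b_1$ arbitrarily, subject to $a_1\in A$. Write bundle~1 as $(v;e,o)$, $(\bar v;\bar e,\bar o)$, where $v=v_1$. Thus $e+\bar o=q_1\le\frac{s_1}2$. Bundles 2 and 3 will share an edge $ab$ with $a\in A$ and $a,b\notin Q(v)$, which we choose as follows.

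Call bundle~1 \emph{special} if $e+\bar e<o+\bar o$ and some set $Z$ enclosing $v$ satisfies $\mu(Z)<\frac32$ and $\mu(Q(v)\setminus X(Z))<\frac12$.

If bundle~1 is not special, choose $a\in A\setminus(Q(v)\cup Q(\bar v))$. Then $N(a)$ and $N(\bar v)$ are disjoint, so they cannot both lie in $Q(v)$. As $N(\bar v)\subseteq Q(v)$, we can choose $b\in N(a)\setminus Q(v)$.

If bundle~1 is special, fix such a set $Z$. For $c\notin Q(v)\cup Z$, the set $N(c)$ is disjoint from $X(Z)$ and from $N(v)$. So it has weight less than $\frac12$ in $Q(v)$, and also in any set $Y$ that encloses $v$ and has $\mu(Y)<\frac32$. Hence, for any such $Y$,
\begin{equation}\label{eq:escape}
\text{every $c\notin Q(v)\cup Z$ has a neighbour outside $Q(v)\cup Y$.}
\end{equation}
Choose $a\in A\setminus(Q(v)\cup Z)$ and, by~\eqref{eq:escape}, a neighbour $b\notin Q(v)\cup Z$ of $a$.

Now fix an order, and let $X=X(Y_2)$. Suppose $v\notin X$. By~\eqref{eq:overlap}, one of $a,b$ is not enclosed by $Y_{2-p_1}$. Place bundles 2 and 3 from that vertex, and bundle~1 from $v$. By~\eqref{eq:unbalanced}, condition~\eqref{eq:crit} holds with $\lambda=2-p_1$.

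So let $v\in X$. Then $X\subseteq Q(v)$, and thus $a,b\notin X$. If both $Q(a)$ and $Q(b)$ contain vertices outside $X\cup Y_2$, then (P1) places bundles 2 and 3 with no load on $Y_2$, and we place bundle~1 from $v$. So we may fix $c\in\{a,b\}$ with
\begin{equation}\label{eq:covered}
Q(c)\subseteq X\cup Y_2.
\end{equation}
The vertex $u=f(a)$ is not in $Y_2$. It lies in $X$, as otherwise $u\in Q(b)$ and $f(u)\in Q(a)$ would both be outside $X\cup Y_2$.

Place bundles 2 and 3 from their main ends. They put load at most $q_2+q_3\le1-\frac{s_1}2$ on $Y_2$, so the total load on $Y_2$ will be at most $1+\frac{s_1}2\le\frac32$. By~\eqref{eq:crit}, it suffices to place bundle~1 with load at most $\frac{s_1}2$ on $Y:=Y_{3/2}$. If $Y$ does not enclose $v$, we place it from $v$. So assume that $Y$ encloses $v$.

\medskip
\noindent\textbf{Case 3a:} $o+\bar o\le e+\bar e$.

Bundle~1 is not special, so $N(a)\cap N(\bar v)=\emptyset$. The set $Q(u)$ contains $X\cup N(a)$ and has weight less than $2$. Hence $N(\bar v)\not\subseteq X$, that is, $Q(\bar v)\not\subseteq Y_2$. Also $u\in Q(v)\setminus Y_2$. So (P1) applies to both demands of the bundle, and gives load at most $o+\bar o\le\frac{s_1}2$ on $Y$.

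\medskip
\noindent\textbf{Case 3b:} $e+\bar e<o+\bar o$.

If $\bar v\notin X$, place the demand at $\bar v$ by (P2). If $\bar v\in X$, then $u\in Q(\bar v)$, and we place it on $(u,f(u))$. Its load on $Y$ is at most $\bar e$ or $\bar o$, respectively. Both $e+\bar e$ and $e+\bar o$ are at most $\frac{s_1}2$, so it remains to place $(v;e,o)$ with load at most $e$ on $Y$.

Note that $e\le\frac12$. If $C=Q(v)\setminus X(Y)$ has weight at least $\frac12$, spread this demand over the pairs $(u',f(u'))$ with $u'\in C$. Otherwise, $Y$ shows that bundle~1 is special. Then~\eqref{eq:escape} gives $w\in N(c)\setminus(Q(v)\cup Y)$. As $w\notin X$, we have $f(w)\notin Y_2$, and so $f(w)\in X\subseteq Q(v)$ by~\eqref{eq:covered}. Placing the demand on $(f(w),w)$ puts no load on $Y$.
\end{proof}

\subsection{A local version}\label{sec:local}

We now drop the assumption that every neighbourhood has weight at least $1$.

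\begin{lemma}[Key packing lemma]\label{lem:key}
Let $A\subseteq V(R)$ with $\mu(A)\ge4$, and suppose $\mu(N(v))\ge1$ for all $v$ at distance at most $4$ from $A$. Then one of the following holds.
\begin{enumerate}[(I)]
\item For all $e_1,o_1,e_2,o_2\ge0$ with sum at most $2$, there is an edge $v_1v_2$ such that $(v_1;e_1,o_1)$ and $(v_2;e_2,o_2)$ can be packed.
\item For all numbers as in Proposition~\ref{prop:small}, there are edges $a_ib_i$ with $a_i\in A$ such that the demands~\eqref{eq:seven} can be packed.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a large clique to $R$, and join it to all vertices that are not within distance $4$ of $A$. Now every neighbourhood has weight at least $1$. If $\mu(Q(c))\ge2$ for some $c\in A\cup N(A)$, apply Proposition~\ref{prop:large}. Otherwise apply Proposition~\ref{prop:small}. In both cases each demand sits at $x$ or within distance $2$ of $A$. Hence only edges with an end within distance $4$ of $A$ are involved, and these are edges of $R$.
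\end{proof}

\section{From packings to embeddings}\label{sec:embed}

Let $T$ be a $k$-edge tree with a set $S$ of seeds. For $s\in S$, consider the pieces hanging from $s$. Let $e(s)$ and $o(s)$ be $\frac2k$ times the number of their vertices at even and odd distance from $s$, respectively. As in~\cite{BPS}, we reserve a slice of each cluster for making connections.

\begin{lemma}\label{lem:embed}
Let $\eps\ll\eta,\theta<1$ and $\gamma\ll\beta\ll\eps,1/M$. Let $x$ be a vertex of a graph $G$. Let $R$ be an $(\eps,\eta)$-reduced graph of a subgraph of $G-x$, with clusters of size $m\ge k/M$, and give each cluster weight $2(1-\theta)m/k$. Let $A$ be a set of clusters contained in $N_G(x)$, and regard $x$ as adjacent to them.

Let $T$ be a $k$-edge tree with root $z$ and $\Delta(T)\le\gamma k$, and let $S$ be as in Lemma~\ref{lem:seeds}. Suppose $h\colon S\to V(R)\cup\{x\}$ satisfies the following.
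\begin{enumerate}[(a)]
\item Adjacent seeds have adjacent images, and only $z$ may have image $x$.
\item If $h(s)\ne x$, then all children of $s$ in $S$ have the same image.
\item The seeds adjacent to any one piece have the same image.
\item The demands $(h(s);e(s),o(s))$, for $s\in S$, can be packed.
\end{enumerate}
Then $T\subseteq G$.
\end{lemma}

\begin{proof}
Split each cluster into a \emph{link slice} of size $\theta m/4$ and a \emph{main slice}. Link slices will receive only seeds and their neighbours, of which there are at most $|S|(\gamma k+1)\le\eps m$. We will ensure that each main slice receives at most $(1-\frac\theta2)m$ vertices. So every slice always has at least $\theta m/8$ unused vertices. A vertex that is typical to a set of this size or larger has at least $10\sqrt\eps m$ neighbours in it.

View the placement belonging to $s$ in (d) as a probability distribution $\pi_s$ on pairs $(u,w)$. For each pair in its support, fix a \emph{connector}, that is, a cluster adjacent to both $h(s)$ and $u$. If $h(s)\ne x$, call a vertex of the cluster $h(s)$ \emph{good for $s$} if
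\begin{itemize}
\item it is typical to the link slice of $h(s')$ for each child $s'\in S$ of $s$; and
\item with $\pi_s$-probability at least $1-\sqrt\eps$, it is typical to the link slice of the connector.
\end{itemize}
By (b) and Markov's inequality, at most $2\sqrt\eps m$ vertices of $h(s)$ are not good for $s$. If $h(z)=x$, then $x$ itself has both properties, since it is adjacent to all of $\bigcup A$.

We embed $T$ from the root downwards. Each seed $s$ goes to a good vertex in the link slice of $h(s)$, or to $x$ if $h(s)=x$. By the bounds above, this is possible for $z$ and for every seed whose parent is a seed.

Let $P$ be the next piece, hanging from an embedded seed $s$. Condition $\pi_s$ on the event that the image of $s$ is typical to the link slice of the connector. For a pair $(u,w)$ drawn from this distribution, let $\xi_P\in\mathbb R^{V(R)}$ be the following vector. Its entries at $u$ and $w$ count the vertices of $P$ at even and odd distance from $s$, respectively, and its other entries are $0$. Let $\bar\xi_P$ be its mean. For every fixed vector $D$,
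\[
\mathbb E\,\|D+\xi_P-\bar\xi_P\|_2^2\le\|D\|_2^2+|P|^2.
\]
So we can choose $(u,w)$ in such a way that, summing over all pieces $P'$ treated so far, including $P$,
\[
\Big\|\sum(\xi_{P'}-\bar\xi_{P'})\Big\|_2^2\le\sum|P'|^2\le\beta k^2.
\]
By (d), every entry of $\sum\bar\xi_{P'}$ is at most $(1-\theta)m/(1-\sqrt\eps)$. Since $\sqrt\beta k\le\eps m$, every entry of $\sum\xi_{P'}$ is at most $(1-\frac\theta2)m$.

We embed $P$ together with the seeds whose parents lie in $P$. By (c), these seeds have image $h(s)$. The vertices of $P$ that are adjacent to seeds have odd distance from $s$, by Lemma~\ref{lem:seeds}(iii), and we assign them to the link slice of the connector. We assign the other vertices of $P$ to the main slice of $u$ or of $w$, according as their distance from $s$ is even or odd. Adjacent vertices are thus assigned to adjacent clusters, and the main slices receive no more than we promised.

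Embed these vertices from the top downwards. The children of a vertex of $P$ are assigned to at most two slices. We choose its image typical to the parts of these slices that were unused before we started on $P$. For a seed we choose a good image. At each step the image of the parent offers at least $10\sqrt\eps m$ candidates. At most $2\eps m$ of them are already used, and at most $2\sqrt\eps m$ fail to be typical or good. So the embedding can be completed.
\end{proof}

\section{Removing the density assumption}\label{sec:sparse}

Throughout this section $0<\theta\le\frac1{20}$ is fixed, $G$ is a graph with
\[
\delta(G)\ge\tfrac k2+10\theta k,
\]
and $T$ is a $k$-edge tree with $\Delta(T)\le\gamma k$ that is \emph{not contained in $G$}. In each statement, $C\ge1$ and $\eta>0$ are arbitrary constants, $K$ depends only on $\theta$, $C$ and $\eta$, and $\gamma$ is assumed small in terms of these. Note that $k\ge1/\gamma$ is then large. Embedding small pieces into dense spots, while looking ahead to avoid bad sets, is an idea familiar from~\cite{LKS}.

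\subsection{Cores}

\begin{lemma}\label{lem:bip}
There is $K$ such that, whenever $|Z|\le Ck$, at most $Kk$ vertices have at least $\frac k2+\theta k$ neighbours in $Z$.
\end{lemma}

\begin{proof}
Let $W$ be the set of such vertices outside $Z$. In the bipartite graph between $W$ and $Z$, repeatedly delete vertices of $Z$ of degree at most $k$ and vertices of $W$ of degree at most $\frac{k+1}2$. If anything remained, we could embed $T$ greedily with its smaller colour class in $Z$. So $(\frac k2+\theta k)|W|\le k|Z|+\frac{k+1}2|W|$, which gives $|W|\le2Ck/\theta$.
\end{proof}

For $B\subseteq V(G)$, repeatedly delete vertices of degree less than $\theta k$ from $G-B$. Let $D(B)$ be the set of deleted vertices. We call the remaining graph the \emph{core} of $G-B$.

\begin{lemma}\label{lem:core}
There is $K$ such that $|D(B)|\le Kk$ whenever $|B|\le Ck$.
\end{lemma}

\begin{proof}
At most $\theta k|D(B)|$ edges of $G-B$ meet $D(B)$. So at least half of the vertices of $D(B)$ have degree at most $4\theta k$ in $G-B$. These have at least $\frac k2+6\theta k$ neighbours in $B$, and Lemma~\ref{lem:bip} applies.
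\end{proof}

We want to show that, as $U$ varies over all sets of about $\frac k2$ vertices, $D(B\cup U)$ stays almost entirely inside one set of size $O(k)$. The next lemma is the main step.

\begin{lemma}\label{lem:return}
There is $K$ such that every set $Z$ with $|Z|\le Ck$ lies in a set $Z'$ with $|Z'|\le Kk$ and the following property. For every set $Y$ with $|Y|\le Ck$, at most $\eta k$ vertices outside $Z'$ have both at least $\theta k$ neighbours in $Z$ and at least $\frac k2+2\theta k$ neighbours in $Y$.
\end{lemma}

\begin{proof}
We may assume $\eta\le\theta/2$. Let $K_1$ be given by Lemma~\ref{lem:bip} for $C+1$, and put
\[
\sigma=\frac\theta{2C},\qquad N=\Big\lceil\frac{2(K_1+1)}{\sigma\eta}\Big\rceil,\qquad\beta=\frac{\sigma\eta\theta}{8C}.
\]
Suppose the statement fails for $K=C+N$. Then we can successively find disjoint sets $W_1,\dots,W_N$ of size $\eta k$ outside $Z$, and sets $Y^1,\dots,Y^N$ of size at most $Ck$, such that each vertex of $W_i$ has at least $\theta k$ neighbours in $Z$ and at least $\frac k2+2\theta k$ in $Y^i$. We embed $T$, which is a contradiction.

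Deleting vertices of small degree from the bipartite graph between $\bigcup W_i$ and $Z$, we find non-empty sets $W\subseteq\bigcup W_i$ and $L\subseteq Z$ with the following property. Each vertex of $W$ has at least $\theta k/2$ neighbours in $L$, and each vertex of $L$ has at least $\sigma N\eta k$ neighbours in $W$.

Root $T$, apply Lemma~\ref{lem:cut}, and replace each seed of odd depth by all its neighbours. Now all seeds have even depth, there are at most $3\gamma k/\beta<\theta k/2$ of them, and each piece has at most $\beta k$ vertices. We embed from the root downwards, with the seeds in $L$, the pieces outside $Z$, and the vertices of odd depth in $W$. There is always room for a seed, because its parent is mapped to $W$.

Let $P$ be the next piece, let $v\in L$ be the image of the seed it hangs from, and let $U$ be the set of used vertices. By the choice of $N$, at least $\sigma N\eta k/2$ neighbours of $v$ in $W$ are unused and have fewer than $\frac k2+\theta k$ neighbours in $U\cup Z$. Some $W_i$ contains a set $F$ of at least $\sigma\eta k/2$ of them. Each vertex of $F$ has at least $\theta k/2$ neighbours in $Y^i\setminus(U\cup Z\cup F)$. The bipartite graph between this set and $F$ has at least $\sigma\eta\theta k^2/4$ edges and at most $2Ck$ vertices. So it has a subgraph of minimum degree at least $\beta k$. We embed $P$ there greedily, with its top vertex in $F$.
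\end{proof}

\begin{lemma}\label{lem:confine}
There is $K$ such that every set $B$ with $|B|\le Ck$ lies in a set $B^+$ with $|B^+|\le Kk$, such that $|D(B\cup U)\setminus B^+|\le\eta k$ whenever $|U|\le\frac{k+1}2$.
\end{lemma}

\begin{proof}
We may assume $\eta\le\theta$. By Lemma~\ref{lem:core}, there is $C'$ such that $Y=B\cup U\cup D(B\cup U)$ always has at most $C'k$ vertices. Let $r=\lceil2C'/\theta\rceil$ and $Z_0=B$. For $j=1,\dots,r$, obtain $Z_j$ from $Z_{j-1}$ by Lemma~\ref{lem:return}, with $\eta/r$ in place of $\eta$ and with a size constant of at least $C'$. Put $B^+=Z_r$.

Given $U$, list $D(B\cup U)$ in order of deletion, and cut the list into at most $r$ blocks of at most $\theta k$ vertices. Each listed vertex has at least $\frac k2+9\theta k$ neighbours that lie in $B\cup U$ or come earlier in the list. All of them lie in $Y$, and at least $8\theta k$ of them lie outside $U$.

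We claim that block $j$ has at most $\eta k/r$ vertices outside $Z_j$. If this holds for the earlier blocks, then each vertex of block $j$ has at least $8\theta k-\theta k-\eta k\ge\theta k$ neighbours in $Z_{j-1}$. The claim then follows from the choice of $Z_j$. Summing over the blocks proves the lemma.
\end{proof}

\subsection{Embedding half of the tree}

\begin{lemma}\label{lem:half}
There is $K$ such that, for every set $B$ with $|B|\le Ck$, there is a set $Z$ with $|Z|\le Kk$ and the following property. Let $a$ be a vertex with at least $\eta k$ neighbours outside $Z$, and let $T'$ be a rooted subtree of $T$ on at most $\frac{k+1}2$ vertices. Then $T'$ embeds in $G$ with its root at $a$ and all other vertices outside $B$.
\end{lemma}

\begin{proof}
Let $r=\lceil6/\theta\rceil$. We may assume $\eta\le\theta/(4r)$. Put $B_0=B$ and $B_{j+1}=B_j^+$, using Lemma~\ref{lem:confine} with $\eta/2$, and let $Z=B_r$. By Lemma~\ref{lem:cut}, the tree $T'$ has a set of at most $r$ seeds whose pieces have at most $\theta k/2$ vertices.

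We embed from the root downwards. When we embed a seed $s$, we reserve a set $W_s$ of $\eta k$ unused and unreserved neighbours of its image, to be used only for children of $s$. If $s$ has $j$ seeds strictly above it, we require that $W_s\cap B_{r-j}=\emptyset$. For the root this is possible by the choice of $a$.

Let $s$ be an embedded seed with $j$ seeds strictly above it, let $y$ be a child of $s$ that is not yet embedded, and let $U$ be the set of used vertices. At most $\gamma k$ vertices of $W_s$ are used, and at most $\eta k/2$ lie in $D(B_{r-j-1}\cup U)$. So we can map $y$ to a vertex of $W_s$ in the core $H$ of $G-(B_{r-j-1}\cup U)$.

If $y$ is not a seed, we continue greedily in $H$, avoiding reserved vertices. We embed the piece containing $y$ and the seeds whose parents lie in it. In either case, we then reserve sets inside $H$ for the newly embedded seeds. All this is possible because $\delta(H)\ge\theta k$, while at most $\theta k/2+r$ vertices are embedded in this step and at most $\theta k/4$ are ever reserved. As $H$ avoids $B_{r-j-1}\supseteq B$, all requirements are met.
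\end{proof}

\begin{lemma}\label{lem:second}
There is $K$ such that, for every vertex $v$ and every $W\subseteq N(v)$ with $|W|\le Ck$, there is a set $Z$ with $|Z|\le Kk$ such that all but at most $\eta k$ vertices of $W$ have at most $\eta k$ neighbours outside $Z$.
\end{lemma}

\begin{proof}
Let $K$ be given by Lemma~\ref{lem:half} for $C+1$ and $\eta$, and suppose there is no such $Z$. Map the vertex $z$ from Lemma~\ref{lem:centre} to $v$. We embed the components of $T-z$ one by one, with their top vertices in $W$ and all other vertices outside $W$. For the next component, let $B$ consist of $W$ and the used vertices, and take $Z$ from Lemma~\ref{lem:half}. More than $\eta k\ge\Delta(T)$ vertices of $W$ have more than $\eta k$ neighbours outside $Z$. One of them is unused, and Lemma~\ref{lem:half} embeds the component from there. Hence $T\subseteq G$, a contradiction.
\end{proof}

\subsection{Finding a dense subgraph}

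\begin{proposition}\label{prop:dense}
There is $K=K(\theta)$ such that, if $\deg(x)\ge(2+40\theta)k$, then $G-x$ has a subgraph $H$ on at most $Kk$ vertices, with sets $V_0\subseteq V_1\subseteq\dots\subseteq V_5=V(H)$, such that
\begin{enumerate}[(i)]
\item $V_0\subseteq N_G(x)$ and $|V_0|\ge(2+39\theta)k$;
\item $N_H(V_i)\subseteq V_{i+1}$ for $0\le i\le4$;
\item $\deg_H(v)\ge\frac k2+7\theta k$ for all $v\in V_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct sets $W_0\subseteq\dots\subseteq W_5$ such that $|W_i|\le C_ik$ and $W_i$ is covered by the neighbourhoods of $r_i$ vertices, where $C_i$ and $r_i$ depend only on $\theta$. Let $W_0$ consist of $(2+40\theta)k$ neighbours of $x$.

Given $W_i$, put $\eta_i=\theta^2/(100C_i)$. Apply Lemma~\ref{lem:second}, with $\eta_i/r_i$, to the part of $W_i$ in each of the $r_i$ neighbourhoods. Taking unions, we obtain a set $Z$ of size $O(k)$ and a set $E_i\subseteq W_i$ of size at most $\eta_ik$, such that each vertex of $W_i\setminus E_i$ has at most $\eta_ik$ neighbours outside $Z$. Starting from $W_i$, keep adding sets of the form $N(v)\cap Z$, as long as one of them brings more than $\eta_ik$ new vertices. This stops after a bounded number of steps, and we let $W_{i+1}$ be the result. Each vertex of $W_i\setminus E_i$ has at most $2\eta_ik$ neighbours outside $W_{i+1}$.

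From $G[W_5]$ delete the edges between $W_i\setminus E_i$ and $W_5\setminus W_{i+1}$, for each $i\le4$. There are at most $\theta^2k^2/10$ such edges. Then delete $x$, the sets $E_i$, and the vertices that lost more than $\theta k$ edges. These are at most $\theta k$ vertices in total. Let $H$ be the remaining graph, and let $V_i=W_i\cap V(H)$. Then (i) and (ii) hold. Each vertex of $V_4$ has lost at most $2\eta_4k+2\theta k\le3\theta k$ of its neighbours in $G$, which gives (iii).
\end{proof}

\section{Embedding trees of linear maximum degree:\\ the proof of Theorem~\ref{main}}\label{sec:proof}

We may assume $\delta\le1$. Put $\theta=\delta/20$, and let $K$ be given by Proposition~\ref{prop:dense}. Choose $\eps\ll\eta\ll\theta/K$, let $M$ be given by Lemma~\ref{lem:reg}, and choose $\gamma\ll\beta\ll\eps,1/M$. Let $G$ and $T$ be as in the theorem, so that $k\ge1/\gamma$. Suppose that $T\not\subseteq G$, and let $x$ be a vertex of maximum degree.

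Take $H$ and $V_0,\dots,V_5$ from Proposition~\ref{prop:dense}. Apply Lemma~\ref{lem:reg} to $H$ with the parts $V_0,V_1\setminus V_0,\dots,V_5\setminus V_4$. Let $R$ be the reduced graph, and let $m\ge k/M$ be the size of its clusters. Give each cluster weight $2(1-\theta)m/k$, and let $A$ be the set of clusters inside $V_0$. These cover at least $(2+38\theta)k$ vertices, so
\[
\mu(A)\ge(1-\theta)(4+76\theta)\ge4.
\]
A cluster $v$ within distance $4$ of $A$ lies in $V_4$. Its neighbouring clusters therefore cover at least $\frac k2+6\theta k$ vertices, and
\[
\mu(N(v))\ge(1-\theta)(1+12\theta)\ge1.
\]
Thus Lemma~\ref{lem:key} applies.

Let $z$ and $F_1,F_2,F_3$ be given by Lemma~\ref{lem:centre}. Root $T$ at $z$, and let $S$ be given by Lemma~\ref{lem:seeds}. The pieces have at most $k$ vertices in total, so $\sum_{s\in S}(e(s)+o(s))\le2$.

Suppose (I) holds. Let $(e_1,o_1)$ be the sum of the pairs $(e(s),o(s))$ over the seeds of even depth, and let $(e_2,o_2)$ be the sum over the seeds of odd depth. Take the edge $v_1v_2$ from (I). Let $h$ map the seeds of even depth to $v_1$, and the others to $v_2$.

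Suppose (II) holds. Let $(e_0,o_0)=(e(z),o(z))$. For $i=1,2,3$, let $(e_i,o_i)$ and $(e_i',o_i')$ be the sums over the seeds in $F_i$ of odd and even depth, respectively. If $F_i$ contains a seed, then at most $\lceil\frac k2\rceil-1\le\frac k2$ of its vertices lie in pieces. So $e_i+o_i+e_i'+o_i'\le1$ in any case. Take the edges $a_ib_i$ from (II). Let $h$ map $z$ to $x$, the seeds of odd depth in $F_i$ to $a_i$, and the other seeds in $F_i$ to $b_i$.

In both cases, conditions (a) and (b) of Lemma~\ref{lem:embed} hold by construction, and (c) follows from Lemma~\ref{lem:seeds}(ii) and (iii). For (d), give each seed the same convex combination as the packed demand to which it contributes. Hence $T\subseteq G$. This contradiction proves Theorem~\ref{main}.\qed

\section{Conclusion}\label{sec:conclusion}

The bound $\Delta(T)\le\gamma k$ is the only hypothesis that separates Theorem~\ref{main} from the following approximate form of Conjecture~\ref{conj:BPS}. We can neither prove nor disprove it.

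\begin{conjecture}\label{conj:all}
Let $\delta>0$ and let $k$ be sufficiently large. Every graph $G$ with $\delta(G)\ge(1+\delta)\frac k2$ and $\Delta(G)\ge2(1+\delta)k$ contains every tree with $k$ edges.
\end{conjecture}

By Theorem~\ref{main}, a counterexample would need a tree with a vertex of degree linear in $k$. Such vertices are a real obstacle for Section~\ref{sec:key}. If a seed in the cluster $v$ carries linearly many leaves, then these must go to $N(v)$. A large second neighbourhood then no longer guarantees room, and Proposition~\ref{prop:large} does not apply. The skew-matchings of~\cite{DPRS} handle such seeds when many vertices have large degree. It would be interesting to know whether they can be combined with Lemma~\ref{lem:order} when only one such vertex is available.

\end{document}
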